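\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PSU}{PSU}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PGU}{PGU}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\OO}{O}
\newcommand{\POmega}{\mathrm{P}\Omega}
\newcommand{\cent}[2]{\mathbf{C}_{#1}(#2)}
\newcommand{\N}[2]{\mathbf{N}_{#1}(#2)}
\newcommand{\Z}[1]{\mathbf{Z}(#1)}
\newcommand{\E}[1]{\mathbf{E}(#1)}
\newcommand{\F}[1]{\mathbf{F}(#1)}
\newcommand{\R}[1]{\mathbf{R}(#1)}
\newcommand{\Op}[2]{\mathbf{O}_{#1}(#2)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
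\newtheorem*{thmA}{Theorem~A}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Coprime subdegrees]{A shorter proof of the bound on coprime subdegrees in finite primitive permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20B15, 20E28}
\keywords{coprime subdegrees; primitive groups; local subgroups}

\begin{abstract}
Dolfi, Guralnick, Praeger and Spiga showed that a finite primitive permutation group never has three pairwise coprime non-trivial subdegrees. We give a shorter proof. Two general arguments with two-point stabilizers show that, in a counterexample, a point stabilizer has a non-trivial Fitting subgroup and a normal structure of a very particular kind. To finish, it is enough to know the rough shape of the local maximal subgroups of the almost simple groups. No information on their non-local maximal subgroups is needed.
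\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The subject of this paper is the arithmetic of the \emph{subdegrees} of a finite primitive permutation group, that is, of the lengths of the orbits of a point stabilizer. A subdegree is \emph{non-trivial} if it is greater than $1$. We give a new proof of the following result of Dolfi, Guralnick, Praeger and Spiga~\cite[Theorem~1.1]{DGPS2}.

\begin{theorem}\label{main}
Let $G$ be a finite primitive permutation group. Then every set of pairwise coprime non-trivial subdegrees of $G$ has at most two elements.
\end{theorem}

The question goes back to Marie Weiss, who proved that the largest subdegree of a primitive group is not coprime to any non-trivial subdegree. Peter Neumann deduced that $k$ pairwise coprime non-trivial subdegrees force the rank to be at least $2^k$ (see~\cite[pages~92--93]{Neumann}). The value $k=2$ does occur: the Janko group $J_1$ has subdegrees $11$ and $12$ in its action on $266$ points~\cite{Livingstone}. Further examples are constructed in~\cite{DGPS} and~\cite{CGM}.

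As far as we know, the only earlier proof of Theorem~\ref{main} is the one in~\cite{DGPS,DGPS2}. The first of these papers reduces the problem to simple groups by means of the O'Nan--Scott theorem. The second goes through all the maximal subgroups of the almost simple groups. It uses, among other things, the Liebeck--Seitz reduction theorem, Malle's results on Sylow normalizers, a table of the coprime factorizations of simple groups, and computer calculations.

The earlier proof mostly looks for a normal subgroup of $G_\alpha$ which fixes no point other than $\alpha$, and this has to be found family by family. We allow such a subgroup to fix a second point $\beta$, and ask how it then sits inside $G_\beta$. Comparing the answers for two coprime subdegrees gives two general restrictions on $G_\alpha$, Propositions~\ref{components} and~\ref{local}. The first disposes of all stabilizers with trivial Fitting subgroup at once. The second replaces the detailed analysis of torus normalizers, wreath products, extraspecial normalizers and sporadic local subgroups.

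What remains is a statement in which subdegrees do not appear. Following~\cite{DGPS}, a subgroup $L$ of a nonabelian simple group $T$ is \emph{pseudo-maximal} if $L=T\cap M$, where $M$ is a maximal subgroup, not containing $T$, of an almost simple group $A$ with socle $T$. We write $\F L$ for the Fitting subgroup of $L$, $\R L$ for its soluble radical, and $\E L$ for the product of its components. Chief factors are counted in a fixed chief series.

\begin{thmA}
Let $L$ be a pseudo-maximal subgroup of a nonabelian simple group $T$, with $\F L\neq 1$. Then one of the following holds.
\begin{enumerate}
\item[(I)] $T$ is of Lie type and $L$ is a parabolic subgroup.
\item[(II)] $\E L\neq 1$ and $\cent L{\E L}$ is soluble.
\item[(III)] $L$ has at most one nonabelian chief factor, or exactly two, one being $\PSL_3(2)$ and the other $\Alt(5)$ or $\Alt(6)$. Moreover, either $|\R L|$ has at most two prime divisors, or some prime divides $|\F L|$ but not $|\R L:\F L|$.
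\end{enumerate}
\end{thmA}

Theorem~A is read off from the published lists of local maximal subgroups, and only the rough shape of each entry matters. Thus our proof still depends on the Classification of Finite Simple Groups. Besides these lists, the consequences of the Classification that we use are the solubility of outer automorphism groups of simple groups and Lemma~\ref{three}, both of which are also used in~\cite{DGPS2}. We need none of the tools named above, except that Lemma~\ref{three} is a fact about factorizations. We do not assume the reduction theorems of~\cite{DGPS} or any lemma of~\cite{DGPS2}.

Several of the ideas have earlier sources. Comparing normal subgroups of $G_\alpha$ and $G_\beta$ inside $G_{\alpha\beta}$ is the method of Thompson~\cite{Thompson} and Wielandt~\cite{Wielandt2}. Proposition~\ref{components} extends the result in~\cite[Section~2]{DGPS2} on stabilizers whose components all have the same simple quotient. Lemma~\ref{closure} is a form of Chunikhin's classical argument on normal closures in a factorized group. Lemma~\ref{reduction} plays the part of~\cite[Theorem~1.10]{DGPS}.

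The paper is arranged as follows. Section~\ref{embedding} contains the general arguments. In Section~\ref{aux} we deduce Theorem~\ref{main} from Theorem~A. Sections~\ref{alt}--\ref{sporadic} prove Theorem~A for the alternating, classical, exceptional and sporadic groups in turn. All groups are finite.

\section{Embedding results}\label{embedding}

We use the basic theory of components from~\cite[Sections~31 and~33]{Aschbacher}. In particular, distinct components commute, a component either lies in or centralizes any given subnormal subgroup, and a quasisimple group $S$ has the same prime divisors as $S/\Z S$. We also use the following elementary fact:
\begin{equation}\label{index}
\text{if $S$ is subnormal in $H$ and $A\leq H$, then $|S:S\cap A|$ divides $|H:A|$.}
\end{equation}

The first lemma is a case of~\cite[Lemma~5.2]{DGPS}. It also follows at once from the work of Baddeley and Praeger.

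\begin{lemma}\label{three}
A nonabelian simple group $T$ does not have three proper subgroups with pairwise coprime indices.
\end{lemma}

\begin{proof}
Three such subgroups would satisfy $T=A_i(A_j\cap A_k)$ whenever $\{i,j,k\}=\{1,2,3\}$. The triples of proper subgroups with this property are listed in~\cite[Table~V]{BP}; the table is reproduced in~\cite[Section~4]{BPS}. Either $T=\Sp_{2m}(2)$ with $m\geq 3$ and two of the subgroups lie in $\OO_{2m}^+(2)$ and $\OO_{2m}^-(2)$, or $T=\POmega_8^+(3)$ and two of them are $\Omega_7(3)$ and $3^6{:}\PSL_4(3)$. In both cases two of the indices are even.
\end{proof}

For the rest of this section we assume the following.

\begin{hypothesis}\label{hyp}
The group $G$ is transitive, with point stabilizer $H=G_\alpha$, and
\begin{enumerate}
\item[(a)] $\N GK=H$ for every non-trivial characteristic subgroup $K$ of $H$;
\item[(b)] $G$ has three pairwise coprime non-trivial subdegrees $d_1,d_2,d_3$.
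\end{enumerate}
\end{hypothesis}

\begin{remark}\label{normal}
Condition~(a) holds if $G$ is a transitive normal subgroup of a primitive group $P$. Indeed, $K$ is then normal in $P_\alpha$, which is maximal and core-free in $P$, and so $\N PK=P_\alpha$.
\end{remark}

If $K$ is characteristic in $H$ and $\beta=\alpha^g$, we write $K(\beta)=K^g$ for the corresponding subgroup of $G_\beta$. By~(a), if $K\neq 1$ and $\beta\neq\alpha$, then $K(\beta)\neq K$.

Let $\pi_i$ be the set of primes dividing $d_i$. Choose a point $\beta_i$ in an $H$-orbit of length $d_i$, and put $B_i=G_{\alpha\beta_i}$. This subgroup has index $d_i$ both in $H$ and in $G_{\beta_i}$. Let $D_i$ be the intersection of all the subgroups of $H$ whose index is a $\pi_i$-number. Then $D_i$ is characteristic in $H$, and both $D_i$ and $D_i(\beta_i)$ lie in $B_i$.

\begin{lemma}\label{closure}
Let $i\neq j$, let $\sigma$ be a set of primes disjoint from $\pi_j$, and let $A$ be a subgroup of $H$ whose index is a $\pi_i$-number. Then $\Op\sigma A\leq D_j$. In particular, $\Op\sigma H\leq D_j$.
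\end{lemma}

\begin{proof}
Let $|H:C|$ be a $\pi_j$-number. Then $H=AC$, so $|A:A\cap C|=|H:C|$. By~\eqref{index}, the index of $\Op\sigma A\cap C$ in $\Op\sigma A$ is a $\pi_j$-number. It is also a $\sigma$-number, so it is $1$.
\end{proof}

\begin{proposition}\label{components}
If $\E H\neq 1$, then $\cent H{\E H}$ is insoluble.
\end{proposition}

\begin{proof}
Suppose that $\E H\neq 1$ and that $\cent H{\E H}$ is soluble. For a quasisimple group $S$, write $\|S\|=|S/\Z S|$. Call $i$ \emph{good} if no component of $H$ is a $\pi_i$-group. If $i$ is good and $S$ is a component of $H$ or of $G_{\beta_i}$, then~\eqref{index} gives
\begin{equation}\label{noncentral}
S\cap B_i\nleq\Z S.
\end{equation}

\smallskip
\noindent\textsc{Claim~1. }If $i$ is good, then $\E{B_i}\leq\E H\cap\E{G_{\beta_i}}$, and some component $S_i$ of $G_{\beta_i}$ is not contained in $H$.

\smallskip
Let $K$ be a component of $B_i$, let $J$ be $H$ or $G_{\beta_i}$, and let $S$ be a component of $J$. As $S\cap B_i$ is subnormal in $B_i$, it either contains $K$ or is centralized by $K$. Distinct components meet only in their centres, so~\eqref{noncentral} shows that $K$ normalizes $S$. Since $K$ is perfect and the outer automorphism group of $S$ is soluble, $K$ induces inner automorphisms on $S$. This holds for every $S$, so $K\leq\E J\cent J{\E J}$. The second factor is soluble, and hence $K\leq\E J$.

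If $\E{G_{\beta_i}}\leq H$, then $\E{G_{\beta_i}}\leq\E{B_i}\leq\E H$. Comparing orders gives equality, contrary to Hypothesis~\ref{hyp}(a). This proves the claim.

\smallskip
\noindent\textsc{Claim~2. }If $i$ is good and $K$ is a component of $H$ contained in $D_i$, then $\|K\|<\|S_i\|$.

\smallskip
Let $N$ be the product of the components $K_0$ of $H$ with $K_0\leq D_i$ and $\|K_0\|=\|K\|$. Then $N$ is characteristic in $H$, and $N\leq\E{B_i}\leq\E{G_{\beta_i}}$. As $S_i\nleq H=\N GN$, one of these components $K_0$ does not centralize $S_i$. So $K_0$ induces on $S_i$ a non-trivial group of inner automorphisms, of order at least $\|K\|$. If $\|K\|\geq\|S_i\|$, this group is the whole of $\Inn(S_i)$. Now $K_0$ normalizes $S_i\cap B_i$, so this subgroup is normal in $S_i$. By~\eqref{noncentral} it equals $S_i$, contrary to $S_i\nleq H$. This proves the claim.

\smallskip
Suppose first that $1$, $2$ and $3$ are all good. Choose a component $K$ of $H$ with $\|K\|$ as large as possible. By Claim~2, $K$ lies in no $D_i$. So for each $i$ there is a subgroup $A_i$ of $H$, of index a $\pi_i$-number, with $K\nleq A_i$. Since $K$ is perfect, the images of the three subgroups $K\cap A_i$ in $K/\Z K$ are proper. By~\eqref{index} their indices are pairwise coprime, and this contradicts Lemma~\ref{three}.

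We may therefore assume that some component of $H$ is a $\pi_3$-group. By the Odd Order Theorem, $2\in\pi_3$, and $1$ and $2$ are good. Let $N$ be the product of the components of $H$ which are $\pi_3$-groups. Lemma~\ref{closure} gives $N\leq D_1\leq B_1$. The same lemma, applied in $G_{\beta_1}$, then gives
\[
N\leq\Op{\pi_3}{B_1}\leq D_2(\beta_1).
\]
Also $N\leq\E{B_1}\leq\E{G_{\beta_1}}$, and $N$ does not centralize $S_1$ because $S_1\nleq H=\N GN$. Hence $S_1=[S_1,N]\leq D_2(\beta_1)$. So $S_1$ is conjugate to a component of $H$ contained in $D_2$, and Claim~2 yields $\|S_1\|<\|S_2\|$. Interchanging $1$ and $2$ yields $\|S_2\|<\|S_1\|$, a contradiction.
\end{proof}

\begin{corollary}\label{fitting}
$\F H\neq 1$.
\end{corollary}

\begin{proof}
We have $H\neq 1$ because $d_1>1$. If $\F H=1$, then $\E H$ is the generalized Fitting subgroup of $H$. So $\E H\neq 1$ and $\cent H{\E H}=1$, contrary to Proposition~\ref{components}.
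\end{proof}

\begin{proposition}\label{local}
One of the following holds.
\begin{enumerate}
\item[(a)] A chief series of $H$ has two different nonabelian factors $U^a$ and $V^b$, where $U$ and $V$ are simple and $U$ is a section of $V$.
\item[(b)] $|\R H|$ has at least three prime divisors, and every prime dividing $|\F H|$ divides $|\R H:\F H|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $p$ be any prime dividing $|\F H|$, and put $Q=\Op pH$. Such a prime exists by Corollary~\ref{fitting}. After relabelling, $p\notin\pi_1\cup\pi_2$. For $i\in\{1,2\}$, define
\[
X_i=\langle\,\Op pA\mid A\leq H\text{ and }|H:A|\text{ is a $\pi_i$-number}\,\rangle.
\]
These are characteristic subgroups of $H$ containing $Q$. By Lemma~\ref{closure}, $X_1\leq D_2$, $X_2\leq D_1$ and $Q\leq D_1\cap D_2$.

If $|H:A|$ is a $\pi_1$-number, then $X_2\leq A$, and so $[X_2,\Op pA]\leq X_2\cap\Op pA$. This intersection is a normal $p$-subgroup of $X_2$, and therefore lies in $Q$. Thus
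\begin{equation}\label{commute}
[X_1,X_2]\leq Q.
\end{equation}

Next we show that
\begin{equation}\label{moves}
X_i(\beta_i)\nleq H\qquad\text{for }i\in\{1,2\}.
\end{equation}
We have $Q\leq\Op p{B_i}\leq X_i(\beta_i)$. If $X_i(\beta_i)\leq H$, then $Q$ is a normal $p$-subgroup of $X_i(\beta_i)$, and so $Q\leq Q(\beta_i)$. Hence $Q=Q(\beta_i)$, contrary to Hypothesis~\ref{hyp}(a).

By~\eqref{index} and~\eqref{moves}, the index of $X_i(\beta_i)\cap B_i$ in $X_i(\beta_i)$ is a $\pi_i$-number greater than $1$. As $Q(\beta_i)\leq B_i$, it follows that some prime in $\pi_i$ divides $|X_i:Q|$. The group $X_i/Q$ is generated by $p$-elements, so $p$ divides its order as well. Consequently, if $X_1$ and $X_2$ are both soluble, then $|\R H:Q|$ is divisible by $p$, by a prime in $\pi_1$ and by a prime in $\pi_2$. If this happens for every choice of $p$, then~(b) holds.

So we may assume that $X_2$ is insoluble. Let $K$ be the last term of its derived series, and write $\beta=\beta_1$. Then $K$ is a non-trivial characteristic subgroup of $H$, and $K\leq D_1\leq G_\beta$. Since $Q(\beta)\leq H$ normalizes $K$, the last term of the derived series of $KQ(\beta)$ is $K$. If $K$ centralized $X_1(\beta)/Q(\beta)$, then $X_1(\beta)$ would normalize $KQ(\beta)$, and hence $K$. This contradicts~\eqref{moves}, because $\N GK=H$.

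Therefore $K$ acts non-trivially on $X_1(\beta)/Q(\beta)$. Conjugating $G_\beta$ to $H$, we see that a non-trivial quotient of $K$ embeds in $H/C$, where $C=\cent H{X_1/Q}$. So some nonabelian composition factor $U$ of $K$ is a section of a composition factor $V$ of $H/C$. On the other hand, $K\leq C$ by~\eqref{commute}. In a chief series through $C$, the group $U$ occurs below $C$ and $V$ occurs above $C$. Thus~(a) holds.
\end{proof}

The last result of this section is classical (see~\cite[Theorem~3.7]{Wielandt}).

\begin{proposition}\label{sylow}
$H$ does not contain the normalizer of a non-trivial Sylow subgroup of $G$.
\end{proposition}

\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $G$ with $\N GP\leq H$. By Sylow's theorem, $\N GP$ is transitive on the fixed points of $P$, so $P$ fixes only $\alpha$. Then $p$ divides each of $d_1,d_2,d_3$, a contradiction.
\end{proof}

\section{Auxiliary lemmas}\label{aux}

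Corollary~\ref{fitting} makes the reduction to simple groups short.

\begin{lemma}\label{reduction}
If Theorem~\ref{main} is false, then some nonabelian simple group $T$ satisfies Hypothesis~\ref{hyp} in its action on the cosets of a pseudo-maximal subgroup $L$.
\end{lemma}

\begin{proof}
Let $G$ be a counterexample and put $H=G_\alpha$. By Remark~\ref{normal}, Hypothesis~\ref{hyp} holds for $G$. So $Q=\Op pH\neq 1$ for some prime $p$, by Corollary~\ref{fitting}. Let $N$ be a minimal normal subgroup of $G$. Then $N$ is transitive and $G=NH$. Since $H$ is maximal,
\begin{equation}\label{between}
\text{no $H$-invariant subgroup lies strictly between $N_\alpha$ and $N$.}
\end{equation}

If $N$ is regular, then the fixed points of $Q$ correspond to the elements of $\cent NQ\leq N\cap H=1$. So $Q$ fixes only $\alpha$ and $p$ divides every non-trivial subdegree, a contradiction. Hence $N_\alpha\neq 1$ and $N=T_1\times\cdots\times T_k$, where the $T_j$ are nonabelian simple groups permuted transitively by $H$.

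By Remark~\ref{normal}, $N_\alpha$ is self-normalizing in $N$, so it fixes only $\alpha$. The $N_\alpha$-orbit of $\beta_i$ therefore has length greater than $1$, and this length divides $d_i$. Thus $N$ satisfies Hypothesis~\ref{hyp}, and $\F{N_\alpha}\neq 1$.

Let $L_j$ be the projection of $N_\alpha$ to $T_j$. The $L_j$ are conjugate under $H$. If they were equal to the $T_j$, then every projection of $\F{N_\alpha}$ would be trivial. So $1<L_j<T_j$, and~\eqref{between} gives $N_\alpha=L_1\times\cdots\times L_k$. Put $T=T_1$ and $L=L_1$. Each subdegree of $N$ is a product of subdegrees of $T$ on the cosets of $L$. Hence $T$ has three pairwise coprime non-trivial subdegrees in this action.

Identify $T$ with $\Inn(T)$, let $M$ be the group of automorphisms of $T$ induced by $\N HT$, and put $A=TM$. No $M$-invariant subgroup lies strictly between $L$ and $T$, for the product of its $H$-conjugates would violate~\eqref{between}. The subgroup $M\cap T$ is $M$-invariant, and it contains and normalizes $L$. As $T$ is simple, it follows that $M\cap T=L$. Every overgroup $M_0$ of $M$ in $A$ equals $M(M_0\cap T)$, so $M$ is maximal in $A$. Thus $L$ is pseudo-maximal, and Remark~\ref{normal}, applied to $A$, completes the proof.
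\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~A]
Suppose that the theorem is false, and take $T$ and $L$ as in Lemma~\ref{reduction}. By Corollary~\ref{fitting}, $\F L\neq 1$, so Theorem~A applies. In case~(I), $L$ contains a Borel subgroup, which is a Sylow normalizer, contrary to Proposition~\ref{sylow}. Case~(II) contradicts Proposition~\ref{components}. In case~(III), note that $\PSL_3(2)$ has order prime to $5$, while $\Alt(5)$ and $\Alt(6)$ have order prime to $7$. So both alternatives of Proposition~\ref{local} fail.
\end{proof}

It remains to prove Theorem~A. From now on $T$, $A$, $M$ and $L=T\cap M$ are as in the definition of a pseudo-maximal subgroup, and $\F L\neq 1$. Nearly every case is covered by a single observation.

\begin{definition}
A group $I$ is \emph{flat} if either $I$ is insoluble and $I/\E I$ is soluble, or $I$ is soluble and $I/\F I$ is a $\{2,3\}$-group. A group $W$ is \emph{thin} if it has at most one nonabelian chief factor and $\R W$ is a $\{2,3\}$-group.
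\end{definition}

Flatness passes to direct products, to central quotients, and to subgroups containing the last term of the derived series. The groups $\Alt(t)$ and $\Sym(t)$ are thin for all $t$. Every $\{2,3\}$-group is soluble, flat and thin.

\begin{lemma}\label{flat}
Let $L_0$ be a flat normal subgroup of $L$, and put $W=L/L_0$.
\begin{enumerate}
\item[(a)] If $L_0$ is insoluble, and either $W$ is soluble or $\cent L{\E{L_0}}\leq L_0$, then~{\rm(II)} holds.
\item[(b)] If $L_0$ is soluble and $W$ is thin, then~{\rm(III)} holds.
\end{enumerate}
In particular, {\rm(II)} or~{\rm(III)} holds if $W$ is a $\{2,3\}$-group.
\end{lemma}

\begin{proof}
(a) We have $1\neq\E{L_0}\leq\E L$. The group $\cent{L_0}{\E{L_0}}$ is soluble, because it meets $\E{L_0}$ in an abelian subgroup and $L_0/\E{L_0}$ is soluble. Under either assumption $\cent L{\E{L_0}}$ is therefore soluble, and it contains $\cent L{\E L}$.

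(b) The nonabelian chief factors of $L$ are those of $W$. Since $\R L/L_0=\R W$ and $\F{L_0}\leq\F L$, the quotient $\R L/\F L$ is a $\{2,3\}$-group. If a prime $p\geq 5$ divides $|\F L|$, then it does not divide $|\R L:\F L|$. Otherwise $\R L$ is a $\{2,3\}$-group.
\end{proof}

\section{Alternating groups}\label{alt}

\begin{proof}[Proof of Theorem~A for the alternating groups]
Let $T=\Alt(n)$. We treat $\Alt(6)$ as $\PSL_2(9)$ in the next section, so $A\leq\Sym(n)$. Symmetric groups are flat.

If $M$ is intransitive, then $L=(\Sym(k)\times\Sym(n-k))\cap T$ is flat, and Lemma~\ref{flat} applies with $L_0=L$.

If $M$ is imprimitive, then $L=(\Sym(k)\wr\Sym(t))\cap T$. The kernel $L_0$ of the action on the $t$ blocks is flat, and $L/L_0$ is thin. If $L_0$ is insoluble, an element centralizing $\E{L_0}$ fixes every block. So Lemma~\ref{flat} applies again.

If $M$ is primitive, then $\F L$ contains a regular elementary abelian normal subgroup of $M$. Hence $n=p^d$ and $L=\AGL_d(p)\cap T$. This group has at most one nonabelian chief factor. Either it is a $\{2,3\}$-group or $|\R L:\F L|$ divides $p-1$, and so~(III) holds.
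\end{proof}

\section{Classical groups}\label{classical}

We use Aschbacher's theorem in the form~\cite[Theorem~1.2.1]{KL}: either $M$ belongs to one of the geometric classes $\mathcal C_1,\ldots,\mathcal C_8$ described in~\cite[Chapter~4]{KL}, or $M$ is almost simple. This applies unless $T=\Sp_4(2^f)$ and $A$ involves the exceptional graph automorphism, or $T=\POmega_8^+(q)$ and $A$ involves triality.

The group of all similarities of a linear, unitary, symplectic or orthogonal space is flat. Indeed, if it is insoluble, then the last term of its derived series is a central product of one or two quasisimple groups. If it is soluble, then it is abelian (dimension $1$), or has an abelian subgroup of index $2$ (orthogonal of dimension $2$), or is a $\{2,3\}$-group. See~\cite[Section~2.9]{KL}.

\begin{proof}[Proof of Theorem~A for the classical groups]
As $\F L\neq 1$, the group $M$ is not almost simple. We first suppose that $M$ is geometric and that $L$ is not parabolic.

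\smallskip
\noindent\textsc{Case $M\notin\mathcal C_6$. }For $\mathcal C_1$, $\mathcal C_2$, $\mathcal C_4$ and $\mathcal C_7$, let $L_0$ be the subgroup of $L$ fixing each of the subspaces or tensor factors which define $M$. For $\mathcal C_3$, let $L_0$ consist of the elements which are linear over the extension field. For $\mathcal C_5$ and $\mathcal C_8$, let $L_0=L$. Modulo scalars, $L_0$ is a subgroup of a direct product of similarity groups, and it contains the last term of the derived series of that product. So $L_0$ is flat. For $W=L/L_0$ there are three possibilities.
\begin{enumerate}
\item[(i)] $|W|\leq 4$. Then Lemma~\ref{flat} applies.
\item[(ii)] $M\in\mathcal C_2\cup\mathcal C_7$, and $W$ permutes $t$ isomorphic factors and contains the last term of the derived series of $\Sym(t)$. Then $W$ is thin. If $L_0$ is insoluble, then each factor contributes a component, so an element centralizing $\E{L_0}$ lies in $L_0$. Thus Lemma~\ref{flat} applies.
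\item[(iii)] $M\in\mathcal C_3$ and $W$ has prime order $r\geq 5$. If $L_0$ is insoluble, we use Lemma~\ref{flat}(a). Otherwise $T$ is $\PSL_r(q)$ or $\PSU_r(q)$ and $L_0$ is cyclic~\cite[Section~4.3]{KL}. By Zsigmondy's theorem, $|L_0|$ is divisible by a primitive prime divisor of $q^r-1$ or of $q^{2r}-1$, respectively. This prime is different from $r$, so~(III) holds.
\end{enumerate}

\smallskip
\noindent\textsc{Case $M\in\mathcal C_6$. }Here $L$ has an elementary abelian normal subgroup $L_0$ of order $r^{2m}$. The quotient $L/L_0$ is a subgroup of $\Sp_{2m}(r)$ or $\OO_{2m}^\pm(2)$ containing the last term of the derived series. So it is thin, and Lemma~\ref{flat}(b) applies.

\smallskip
Finally, suppose that $A$ involves one of the exceptional automorphisms. By~\cite[Tables~8.14 and~8.50]{BHR} (the second table is due to Kleidman~\cite{Kleidman}), the possibilities for $L$ not already considered are the following:
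\begin{itemize}
\item a parabolic subgroup;
\item $(q\pm1)^2{:}D_8$, $(q^2+1){:}4$, or a subgroup of type $\OO_2^-(q^2)\times\OO_2^-(q^2)$;
\item a subgroup of type $\GL_1^\varepsilon(q)\times\GL_3^\varepsilon(q)$;
\item $[2^9].\PSL_3(2)$.
\end{itemize}
Those in the second and third items have a flat normal subgroup of $2$-power index. The last is a $2$-group extended by a thin group. So~(I) holds or Lemma~\ref{flat} applies.
\end{proof}

\section{Exceptional groups of Lie type}\label{exceptional}

\begin{proof}[Proof of Theorem~A for the exceptional groups of Lie type]
The groups $G_2(2)'$ and ${}^2G_2(3)'$ are classical, and we leave ${}^2F_4(2)'$ to the next section. Since $\F L\neq 1$, the group $M$ is the normalizer of a non-trivial elementary abelian subgroup of $T$. By the theorem of Cohen, Liebeck, Saxl and Seitz~\cite[Theorem~1]{CLSS}, such a maximal subgroup is parabolic, or is a subgroup of maximal rank listed in~\cite[Table~5.1 or~5.2]{LSS}, or is listed in~\cite[Table~1]{CLSS}. In the first case~(I) holds.

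\smallskip
\noindent\textsc{The group $M$ is in~\cite[Table~5.1]{LSS}. }Here $M$ is the normalizer of a finite reductive group $D$ which is not a torus. Put $L_0=T\cap D$ and $W=L/L_0$. The group $L_0$ is flat, since the only soluble adjoint groups which arise from the simple factors of $D$ are the $\{2,3\}$-groups $\PGL_2(2)$, $\PGL_2(3)$ and $\PGU_3(2)$. With two exceptions, the table shows that $W$ is soluble, and that it is a $\{2,3\}$-group whenever $L_0$ is soluble. The exceptions are $A_1(q)^7$ in $E_7(q)$ and $A_1(q)^8$ in $E_8(q)$. There $W$ is $\PSL_3(2)$ or $\AGL_3(2)$, so it is thin, and it permutes the factors $A_1(q)$ faithfully. In every case Lemma~\ref{flat} applies.

\smallskip
\noindent\textsc{The group $M$ is in~\cite[Table~5.2]{LSS}. }Now $L$ normalizes a maximal torus $L_0$ of $T$. The quotient $W=L/L_0$ given in the table is thin, so that Lemma~\ref{flat}(b) applies, except in four rows for $E_8(q)$. In these, $W$ is cyclic of order $30$ or is $5\times\SL_2(5)$. The order of $L_0$ is then $\Phi_{15}(q)$, $\Phi_{30}(q)$, $\Phi_5(q)^2$ or $\Phi_{10}(q)^2$, where $\Phi_e$ is the $e$th cyclotomic polynomial. By Zsigmondy's theorem, $|L_0|$ has a prime divisor congruent to $1$ modulo $5$. This prime does not divide $|W|$, so~(III) holds.

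\smallskip
\noindent\textsc{The group $M$ is in~\cite[Table~1]{CLSS}. }Either $L$ is a group of prime power order extended by one of the simple groups $\SL_3(2)$, $\SL_3(3)$, $\SL_3(5)$, $\SL_5(2)$, or $\E L\neq 1$ and $L/\E L$ is soluble. Lemma~\ref{flat} covers both possibilities.
\end{proof}

\section{Sporadic groups}\label{sporadic}

\begin{proof}[Proof of Theorem~A for the sporadic groups]
We include the Tits group ${}^2F_4(2)'$. The local maximal subgroups of these groups and of their automorphism groups are listed in~\cite{ATLAS} and~\cite{Wilson}, together with the subgroup $59{:}29$ of the Monster~\cite{DLPP}. The following facts are visible from the shapes given there.

If $\E L\neq 1$, then $L/\E L$ is soluble, and~(II) holds by Lemma~\ref{flat}(a).

Suppose that $\E L=1$. Then $L$ has at most one nonabelian chief factor, except in the four cases of Table~\ref{table}, each of which is allowed by~(III). (In $HN$, the subgroup $2^{1+8}.(\Alt(5)\wr 2)$ has just one nonabelian chief factor.) Moreover, either $|\R L|$ has at most two prime divisors, or the largest prime dividing $|\F L|$ does not divide $|\R L:\F L|$. So~(III) holds.
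\end{proof}

\begin{table}[ht]
\begin{tabular}{|c|l|}\hline
Group $T$ & Subgroup $L$\\\hline
$J_4$ & $2^{3+12}.(\Sym(5)\times\PSL_3(2))$\\
$Fi_{24}'$ & $2^{3+12}.(\Alt(6)\times\PSL_3(2))$\\
$\mathbb B$ & $[2^{35}].(\Sym(5)\times\PSL_3(2))$\\
$\mathbb M$ & $2^{3+6+12+18}.(3.\Sym(6)\times\PSL_3(2))$\\\hline
\end{tabular}
\smallskip
\caption{The cases with $\E L=1$ and two nonabelian chief factors}\label{table}
\end{table}

This completes the proof of Theorem~A, and with it the proof of Theorem~\ref{main}.

\end{document}
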